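\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{introthm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{subsection}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\sol}{\mathrm{sol}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}
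\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sel}{Sel}

\begin{document}

\title{On solvable points of torsors under abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a principally polarized abelian variety of any dimension
over a number field, with geometric endomorphism ring $\ZZ$.  Assuming
the finiteness of Tate--Shafarevich groups, we show that if $A$ has
odd rank over one quadratic extension, then every locally soluble
torsor under $A$ has a point over a solvable extension.  We need
neither modularity nor any condition on the mod $p$ Galois images.  As
applications, we give local criteria for the Weil--Ch\^atelet group to
vanish over the maximal solvable extension, and we show that almost
all plane curves over $\QQ$ have a solvable divisor of degree one.
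\end{abstract}
\tableofcontents

\section{Introduction}

In \cite{CW}, \c{C}iperiani and Wiles proved that a locally soluble
curve of genus one over $\QQ$ with semistable Jacobian has a point over
a solvable extension of $\QQ$; see \cite{Ki} for a recent variant.
The same question can be asked of any torsor under any abelian variety
over a number field $F$.  It is a basic case of the open problem of
whether the maximal solvable extension $F^\sol$ is pseudo
algebraically closed (see \cite{FJ,Pa}).  The points in \cite{CW} are
built from Heegner points, which a general abelian variety does not
have.  We show here that the points whose existence is forced by parity
can be used in their place.

We say that an abelian variety $A/F$ \emph{satisfies (Fin)} if
$\Sha(A/F')$ is finite for every finite extension $F'/F$ inside
$F^\sol$.  The finiteness of Tate--Shafarevich groups has recently been
announced by OpenAI (see \cite[\S1]{Ge}, where it is applied).  We have
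not examined that proof, and so we keep (Fin) as an explicit
hypothesis.  It is the only unproved statement that we use.  Our main
result is the following (cf.\ Theorem~\ref{T:main}).

\begin{introthm}\label{T:A}
Let $A$ be a geometrically simple, principally polarized abelian
variety over a number field $F$, satisfying (Fin), with all of its
endomorphisms defined over $F$.  Suppose that $A$ has odd rank over
some quadratic extension of $F$.  Then every torsor under $A$ with
points over all completions of $F$ has a point over $F^\sol$.
\end{introthm}

The condition on the rank can be met after a solvable base change as
soon as $A$ has suitable behavior at one place.  This removes local
solubility from the statement (cf.\ Theorem~\ref{T:WC}).

\begin{introthm}\label{T:B}
Let $A$ be a geometrically simple, principally polarized abelian
variety over a number field $F$, satisfying (Fin).  Suppose that either
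\begin{itemize}
\item[(a)] the potential toric rank of $A$ is odd at some finite
  place, or
\item[(b)] $F$ has a real place, $\dim A$ is odd, and
  $\End(A_{\overline F}) \otimes \QQ$ is a totally real field.
\end{itemize}
Then $H^1(F^\sol,A)=0$.  In particular, every torsor under $A$ has a
point over $F^\sol$.
\end{introthm}

Condition (a) typically holds for Jacobians, and it then gives
information on the curves themselves.  Here is an example
(cf.\ Theorem~\ref{T:curves}).

\begin{introthm}\label{T:C}
Assume (Fin) for Jacobians over $\QQ$, and fix $d \geq 3$.  When the
integral ternary forms of degree $d$ are ordered by height, those
defining a smooth curve with a divisor of degree one over $\QQ^\sol$
have density one.
\end{introthm}

In higher dimension, the closest earlier results known to us concern
torsors of period two.  Under conditions on the $2$-torsion and on bad
reduction, the work of Skorobogatov--Swinnerton-Dyer \cite{SS},
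Harpaz--Skorobogatov \cite{HS} and Morgan \cite{Mo2} on Kummer
varieties splits such torsors over quadratic extensions.  They too
assume that Tate--Shafarevich groups are finite.  We take from them
Swinnerton-Dyer's plan of shrinking a Selmer group until only the
given class is left.  For us the shrinking comes from the ramification
of a dihedral extension $L/F$ of degree $2p^n$.  The points over $L$
come from the constancy of parity among dihedral twists, due to
Mazur--Rubin \cite{MR} and T. and V.~Dokchitser \cite{DD}.

For a general Galois image, a Selmer group can be controlled only up to
a power of $p$.  As in the relative deformation theory of \cite{FKP},
we accept such an error and bound it.  The essential point is that our
bound depends on the Galois image alone, and not on the field or on the
number of generators of the Selmer group.  To obtain it we choose all
auxiliary primes at once, so that they change a single graded piece of
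the Cassels--Tate pairing in a prescribed way.  The error is then
absorbed by dividing the torsor by a large power of $p$ over a solvable
extension.

We do not settle the question for all abelian varieties.  For example,
if $F$ is totally imaginary and $A$ has good reduction everywhere, then
its root number is $+1$ over every extension of even degree, and we do
not expect our parity condition to hold over any extension of $F$.

The paper is organized as follows.  In \S\ref{S:parity} we collect what
we need about parities of ranks; this material is essentially known.
In \S\ref{S:cap} we prove the uniform result on dihedral extensions
just described.  In \S\ref{S:points} we deduce Theorems~\ref{T:A},
\ref{T:B} and \ref{T:C}.

\section{Review of parities of ranks}\label{S:parity}

In this section $A$ is a principally polarized abelian variety over a
number field $F$, satisfying (Fin).  The first subsection concerns
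quadratic extensions, and the second concerns dihedral and biquadratic
ones.  We write $G_F$ for the absolute Galois group of $F$.  Note that
(Fin) passes to isogenous abelian varieties and to quadratic twists,
and that it identifies Selmer coranks with ranks.

\subsection{Quadratic extensions}

\begin{theorem}[{Morgan, \cite[\S10]{Mo1}}]\label{T:morgan}
To each place $v$ of $F$ and each character $\xi \colon G_{F_v} \to
\{\pm1\}$ there is attached a sign $\Omega_v(\xi)$, depending only on
$\xi$ and on the polarized abelian variety $A/F_v$, with the following
properties.

(1) If $K/F$ is quadratic with character $\eta$, then $(-1)^{\rank
  A(K)} = \prod_v \Omega_v(\eta_v)$.

(2) One has $\Omega_v(\xi)=1$ if $\xi=1$, or if $v \nmid 2\infty$ and
$A$ has good reduction at $v$.

(3) One has $\Omega_v(\xi)=(-1)^{\dim A}$ if $v$ is real and $\xi \neq
1$.
\end{theorem}

\begin{defn}
A place $v$ is \emph{odd} for $A$ if $\Omega_v(\xi)=-1$ for some $\xi$.
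\end{defn}

If $A$ has odd rank over a quadratic extension, then an odd place
exists.  If an odd place splits completely in an extension, then the
places above it are odd.

\begin{lemma}\label{L:odd place}
If $v$ is odd, then there is a quadratic extension $K/F$ with $\rank
A(K)$ odd, in which all odd places other than $v$ split.
\end{lemma}

\begin{proof}
By weak approximation, choose $\eta$ with $\Omega_v(\eta_v)=-1$, and
with $\eta_w=1$ at all other places $w$ that divide $2\infty$ or are
bad for $A$.
\end{proof}

\subsection{Dihedral extensions}

We recall the regulator constants of \cite[\S\S1.2, 1.4]{DD}.  Let
$L/F$ be a solvable Galois extension with group $D$.  A \emph{relation}
is a formal sum $\Theta=\sum n_iH_i$ of subgroups with $\sum
n_i\CC[D/H_i]=0$.  For a $\QQ[D]$-module $U$ with an invariant inner
product $(\cdot,\cdot)$, the class
\[
\calC_\Theta(U) = \prod_i
\det\big(\tfrac1{\#H_i}(\cdot,\cdot) \mid U^{H_i}\big)^{n_i}
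\in \QQ^\times/\QQ^{\times2}
\]
is independent of the inner product and multiplicative in $U$.

Put $F_i=L^{H_i}$, and fix an invariant top form $\nu$ on $A/F$.  For a
finite place $w$ of $F_i$, let $C_w$ be the Tamagawa number times
$|\nu/\nu_w^\circ|_w$, where $\nu_w^\circ$ is a N\'eron form.  For an
infinite place, let $C_w$ be the period of $\nu$.  Then
\begin{equation}\label{E:regulator}
\calC_\Theta(A(L) \otimes \QQ) \equiv \prod_v C_v(\Theta)
\pmod{\QQ^{\times2}},
\qquad
C_v(\Theta) = \prod_i \prod_{w \mid v \text{ in } F_i} C_w^{n_i}.
\end{equation}
Indeed, the Birch--Swinnerton-Dyer quotient is invariant under Weil
restriction and isogeny \cite[I.7]{Mi}, so the product of the quotients
of the $A/F_i$ with exponents $n_i$ is $1$.  The discriminants cancel,
and the torsion terms are squares.  By \cite[Theorem~8]{PS}, there is a
class $c \in \Sha(A/F)[2]$ such that $\#\Sha(A/F_i)$ is a square or
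twice a square according as the Cassels--Tate pairing $\langle
c,c\rangle_{F_i} = [F_i:F]\langle c,c\rangle_F$ is zero or not.  Since
$\sum n_i[F_i:F]=0$, these orders also contribute a square.

There are two cases in which $C_v(\Theta)$ simplifies.  If the
decomposition group at $v$ is cyclic, then the virtual set $\sum n_i
D/H_i$ restricts to zero on it, so $C_v(\Theta)=1$.  If $A$ is
semistable at $v$, then N\'eron forms commute with base change, so only
the Tamagawa numbers contribute.

When $D$ is a Klein four-group with subgroups $H_1,H_2,H_3$ of order
two, we use the relation $\Theta_0=\{1\}-H_1-H_2-H_3+2D$.  One finds
$\calC_{\Theta_0}=2$ on each of the four characters, so that
\begin{equation}\label{E:klein}
\rank A(L) \equiv \sum_v \ord_2 C_v(\Theta_0) \pmod 2.
\end{equation}

\begin{prop}\label{P:dihedral parity}
Let $p$ be any prime, and let $L/F$ be dihedral of degree $2p^n$, with
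$L/K$ cyclic of degree $p^n$.  Suppose that all decomposition groups in
$L/F$ are cyclic.  Then each character $\chi$ of $\Gal(L/K)$ of order
greater than $2$ occurs in $A(L) \otimes \CC$ with multiplicity
congruent to $\rank A(K)$ modulo $2$.
\end{prop}

\begin{proof}
We may assume $\chi$ is faithful.  Let $g$ generate $\Gal(L/K)$, and
let $s$ be a reflection.  The multiplicity of $\chi$ is that of the
irreducible $\QQ[D]$-module $U_0=\QQ(\zeta)$, where $\zeta$ has order
$p^n$, $g$ acts by $\zeta$, and $s$ acts by complex conjugation.  By
\eqref{E:regulator}, $\calC_\Theta(A(L) \otimes \QQ)$ is trivial for
every $\Theta$.

For odd $p$ there is a relation whose constant is $p$ on $U_0$ and on
the two characters of $\Gal(K/F)$, and is $1$ on the other irreducible
$\QQ[D]$-modules \cite[Example~1.5]{DD}.  This proves the claim.

For $p=2$ we have $n \geq 2$.  Put $t=gs$ and $\iota=g^{2^{n-1}}$, and
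take $\Theta = \langle s\rangle - \langle t\rangle - \langle
s,\iota\rangle + \langle t,\iota\rangle$.  If $U \neq U_0$ is
irreducible, then $\iota$ acts trivially and $\calC_\Theta(U) = 2^{\dim
  U^s-\dim U^t}$.  This is nontrivial exactly for the two characters
sending $g$ to $-1$.  Since $U_0^t=(1+\zeta)U_0^s$, the trace form
gives $\calC_\Theta(U_0) \equiv N_{\QQ(\zeta)/\QQ}(1+\zeta)=2$.  So the
multiplicity of $U_0$ is congruent to the sum of the multiplicities of
those two characters.  That sum is congruent to $\rank A(K)$, by
\eqref{E:klein} for the biquadratic subfield of $L$.
\end{proof}

\begin{lemma}\label{L:toric}
Suppose $A$ has split semistable reduction of odd toric rank $t$ at a
place $v$.  Then $A$ has odd rank over some biquadratic extension of
$F$.
\end{lemma}

\begin{proof}
Take $L=F(\sqrt a,\sqrt b)$, where $F_v(\sqrt a)/F_v$ is unramified
quadratic, $b$ is a uniformizer at $v$, and $a$ is a square at the
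infinite places and at the other bad places.  Then $C_w(\Theta_0)=1$
for $w \neq v$.  An extension of $F_v$ with ramification index $e$
multiplies the Tamagawa number by $e^t$.  Hence $C_v(\Theta_0)=2^{-t}$,
and \eqref{E:klein} applies.
\end{proof}

\section{Capitulation in dihedral extensions}\label{S:cap}

This section contains the heart of the argument.  The first subsection
extracts the constants from the Galois image, and the second constructs
dihedral extensions.  The third recalls the Cassels--Tate pairing.  In
the fourth we build a modified Selmer group that is nearly cyclic and
contains a given class, and in the last we show that this group meets
the points over a dihedral extension.

Throughout, $A$ is a principally polarized abelian variety over a
number field $F_0$, satisfying (Fin).  We assume that $A$ is isogenous
over $F_0$ to an abelian variety $B$ with $\End(B) =
\End(B_{\overline F_0}) = \calO_E$, where $E$ is a totally real field
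of odd degree.  Fix a prime $\lambda \mid p$ of $E$.  Write $\calO$ for
the ring of integers of $E_\lambda$, $\pi$ for a uniformizer, and $\FF$
for the residue field, which we identify with $\pi^{-1}\calO/\calO$.
Put
\[
T=T_\lambda B, \qquad V=T[1/p], \qquad W=V/T, \qquad
\rho \colon G_{F_0} \to \Aut_\calO(T).
\]

Fix a polarization of $B$, which need not be principal.  It is
$\calO_E$-linear, because the Rosati involution is trivial on $E$.
Fixing a generator of the $\calO$-module $\Hom(\calO,\ZZ_p)$, we regard
the resulting pairings as $\calO$-bilinear.  Thus the Weil pairing is
an alternating form $\omega \colon T \times T \to \calO(1)$,
nondegenerate on $V$.  We trivialize $\calO(1)$ by a fixed generator
$\zeta_\infty$ of $\ZZ_p(1)$.

\begin{defn}
A \emph{datum} is a pair of number fields $F_0 \subseteq F \subset K
\subset F_0^\sol$ such that $[K:F]=2$ and both $\rank A(F)$ and $\rank
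A(K)$ are odd.  If $\eta$ is the character of $K/F$, the \emph{image}
of the datum is the open subgroup $\calG=(\rho,\eta)(G_F)$ of
$\rho(G_{F_0}) \times \{\pm1\}$.
\end{defn}

We fix a datum for the rest of this section.  Let $F_\infty/F$ be the
extension with group $\calG$; it contains $K$ and $\mu_{p^\infty}$.
Let $S$ be the set of places of $F$ that divide $p\infty$, ramify in
$K$, or are bad for $B$.  Fix $\tau \in G_F \setminus G_K$.  We put
$W^+=W$ and $W^-=W \otimes \eta$, and define $T^\pm,V^\pm$ likewise.
Let $\Sel^\pm \subset H^1(F,W^\pm)$ be the $\lambda^\infty$-Selmer
groups of $B$ and of its twist by $\eta$.  By (Fin), the
$\calO$-corank of $\Sel^+$ is odd and that of $\Sel^-$ is even.

\subsection{The Galois image}

\begin{lemma}\label{L:image}
(1) The map $\ZZ_p[\calG] \to \End_\calO(T^+) \times \End_\calO(T^-)$
has finite cokernel.

(2) The group $\calG$ contains an element $(z,1)$, with $z \in
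\ZZ_p^\times$ a scalar of infinite order.

(3) The commutator subgroup of $\Gal(F_\infty/K)$ contains an element
$\sigma$ with $\det(\sigma-1 \mid V) \neq 0$.
\end{lemma}

\begin{proof}
By \cite{Fa}, $V$ is semisimple with commutant $E_\lambda$ under every
open subgroup of $\calG$.  Hence $V^+$ and $V^-$ are simple
$\QQ_p[\calG]$-modules with commutant $E_\lambda$.  They are not
isomorphic, since an isomorphism would commute with $\ker\eta$ and so
be a scalar.  The density theorem gives (1).  Claim (2) follows from
Bogomolov's theorem on homotheties \cite{Bo}.

For (3), let $\mathbf{H}$ be the derived group of the identity
component of the Zariski closure of $\rho(G_K)$ over $E_\lambda$.  It
is connected and semisimple, it acts absolutely irreducibly on $V$, and
it preserves $\omega$.  In a self-dual irreducible representation of
such a group, the value at $-1$ of the sum of the positive coroots acts
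by the sign of the invariant form.  Thus $-1 \in \mathbf{H}$, and
$h \mapsto \det(h-1)$ is not identically zero on $\mathbf{H}$.  The
Zariski closure of the commutator subgroup of $\rho(G_K)$ contains
$\mathbf{H}$, and (3) follows.
\end{proof}

\begin{notation}\label{N:constants}
Fix $z$ and $\sigma$ as in the lemma, and let $\pi^{C_1}$ kill the
cokernel in (1).  Choose $C \geq 1$ such that $\pi^C$ is divisible by
$\pi^{C_1}(z-1)$, by $\det(\sigma-1 \mid V)$, and by the degree of the
polarization of $B$.  Choose $e,e' \in \pi^CT$ with $\omega(e,e') =
\pi^{j-1}$ for some $j$; then $j \geq 3$.  Choose a power $\eps=p^k$ of
$p$ with $\kappa=\ord_\pi\eps \geq j$, and write $\eps=u\pi^\kappa$.
Put
\[
m=\kappa+j-1, \qquad d=\ord_p(z^2-1).
\]
Given $B$, its polarization and $\lambda$, \emph{we make these choices
  in terms of $\calG$ alone}.
\end{notation}

Observe that $\pi^C$ kills $W^{\sigma=1}$.  Hence it kills
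$H^0(F,W^\pm)$, and also $H^0(L,W)$ for every abelian extension $L/K$.
Observe also that $\pi^{m-1} \in \eps\calO \subseteq 2\calO$.

\begin{lemma}\label{L:evaluation}
Let $N^\pm \subset H^1(F,W^\pm)$ be finite submodules, and put $J =
\bigoplus_\pm \Hom_\calO(N^\pm,W^\pm)$.  Then the image of the
evaluation homomorphism $G_{F_\infty} \to J$ contains $\pi^CJ$.
\end{lemma}

\begin{proof}
The image $I$ is a $\ZZ_p[\calG]$-submodule.  Let $I'$ be the submodule
that it generates under $\End_\calO(T^+) \times \End_\calO(T^-)$, so
that $\pi^{C_1}I' \subseteq I$.  By Morita equivalence and Pontryagin
duality, $I' = \bigoplus_\pm \Hom_\calO(N^\pm/N_0^\pm,W^\pm)$ for some
submodules $N_0^\pm$.  The classes in $N_0^\pm$ vanish on
$G_{F_\infty}$, so they come from $H^1(\calG,W^\pm)$.  This group is
killed by $z-1$, because $(z,1)$ is central.  Therefore $(z-1)J
\subseteq I'$.
\end{proof}

\subsection{Dihedral extensions with prescribed ramification}

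When a prime $q$ of $F$ splits in $K$, a choice of decomposition group
$G_q \subset G_K$ singles out one of the two primes of $K$ above it.

\begin{lemma}\label{L:character}
For each $r$ there is an integer $r'$, depending only on $K$, $S$ and
$r$, with the following property.  Let $M \geq 1$, let $Q$ be a set of
$r$ primes of $F$ outside $S$ that split in $K$, and for $q \in Q$ let
$\theta_q \colon G_q \to \ZZ/p^M$ be a character.  Then there are a
character $\chi \colon G_K \to \ZZ/p^M$, cutting out a field $L$, and a
set $Q'$ of at most $r'$ primes of $F$ outside $S \cup Q$, such that:

(1) $\chi|_{G_q}=p^d\theta_q$ for $q \in Q$;

(2) $L/K$ is split at the places above $S$, and unramified outside $Q
\cup Q'$;

(3) each $q \in Q'$ splits in $K$, and $\pi^C$ kills $H^1(F_q,W)$;

(4) $L/F$ is dihedral, and all its decomposition groups are cyclic.
\end{lemma}

\begin{proof}
Let $N \subset H^1(K,\mu_{p^M})$ be the group of classes unramified
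outside $S \cup Q$.  By the unit theorem and the finiteness of the
class group, it is generated by $s$ elements, where $s$ depends only on
$K$, $S$ and $r$.  Choose $h_1,\ldots,h_s \in G_{F_\infty}$ generating
the image of $G_{F_\infty}$ in $\Hom(N,\mu_{p^M})$, and put $h_0=1$.
Let $\tilde\sigma \in G_K$ lift $\sigma$; it acts trivially on
$\mu_{p^\infty}$.  By the Chebotarev theorem, choose primes
$\mathfrak{r}_0,\ldots,\mathfrak{r}_s$ of $K$, lying over distinct
split primes of $F$ outside $S \cup Q$, with Frobenius elements close
to $h_0\tilde\sigma,\ldots,h_s\tilde\sigma$.  Let $Q'$ consist of these
primes of $F$.  For $q \in Q'$ one has $H^1(F_q,W) \cong
H^0(F_q,W(-1))$, so a close enough approximation gives (3).

A close enough approximation also ensures that a class $\alpha \in N$
which is trivial at all $\mathfrak{r}_i$ has $\alpha(h_i\tilde\sigma) =
0$ for all $i$.  Such a class vanishes on $G_{F_\infty}$.  Since
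$(z,1)$ acts on $\mu_{p^M}$ by $z^2$, it is killed by $p^d$.  By
Poitou--Tate duality, any family of local characters at the places
above $S \cup Q$ that is divisible by $p^d$ therefore comes from a
character of $G_K$ ramified elsewhere only at the $\mathfrak{r}_i$.
Take such a character $\psi$ with $\psi|_{G_q}=p^d\theta_q$ for $q \in
Q$, and trivial at the other places above $S \cup Q$.

Put $\chi=\psi-\psi^\tau$.  Then (1) and (2) hold.  As $\chi^\tau =
-\chi$ and $\chi(\tau^2)=0$, the extension $L/F$ is dihedral.  Its
decomposition groups have order at most two at $S$, lie in $\Gal(L/K)$
at $Q \cup Q'$, and are generated by Frobenius elsewhere.
\end{proof}

\subsection{The Cassels--Tate pairing}

In this subsection we drop the sign $\pm$ from the notation.  The
polarization gives an antisymmetric $\calO$-bilinear pairing
$\langle\cdot,\cdot\rangle \colon \Sel \times \Sel \to
E_\lambda/\calO$; see \cite{Fl,PS}.  Its radical contains the maximal
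divisible submodule $\Sel_{\mathrm{div}}$, and the quotient is killed
by the degree of the polarization.  Write the radical as
$\Sel_{\mathrm{div}} \oplus Z$, so that $\pi^CZ=0$, and put
$Y=\Sel/Z$.  Then $Y$ is the sum of a divisible module, which is the
radical, and a finite module on which the pairing is perfect.
Consequently,
\begin{equation}\label{E:perp}
Y[\pi^i]^\perp = \pi^iY \qquad \text{for all } i \geq 0.
\end{equation}
Put $Y_i=Y[\pi] \cap \pi^{i-1}Y$, and define $\gamma_i \colon Y_i
\times Y_i \to \FF$ by $\gamma_i(\pi^{i-1}x,y)=\langle x,y\rangle$.
This is well-defined because $y \in \pi^{i-1}Y$.

\begin{lemma}\label{L:graded}
For $i \geq m$, the form $\gamma_i$ is alternating with radical
$Y_{i+1}$.  In particular, $\dim_\FF Y_m^+$ is odd and $\dim_\FF Y_m^-$
is even.
\end{lemma}

\begin{proof}
One has $\gamma_i(\pi^{i-1}x,\pi^{i-1}x)=\pi^{i-1}\langle x,x\rangle =
0$, because $\pi^{i-1} \in 2\calO$.  An element $y \in Y_i$ lies in the
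radical if and only if it is orthogonal to $Y[\pi^i]$, which by
\eqref{E:perp} means that $y \in Y_{i+1}$.  So the parity of $\dim Y_i$
is constant for $i \geq m$.  For large $i$ this dimension is the corank
of $\Sel$.
\end{proof}

We will evaluate the pairing only in the case where its definition by
cochains is simplest (see \cite[I.6.9]{Mi} and \cite{MS}).  For $a \geq
1$, let $\omega_a$ be the pairing on $W[\pi^a]=\pi^{-a}T/T$ induced by
$\pi^a\omega$, with values in $\pi^{-a}\calO/\calO$.  Let $x$ be a
cocycle with values in $W$, and $y$ a cocycle with values in
$W[\pi^a]$, such that $\pi^ax$ and $y$ represent Selmer classes.  For
each place $v$, let $\xi_v$ be a local cocycle that satisfies the
Selmer condition and has $\pi^a\xi_v=\pi^ax_v$.  Then
\begin{equation}\label{E:CT}
\langle \pi^ax,y\rangle
= \pm\sum_v \inv_v\big((x_v-\xi_v) \cup y_v\big),
\end{equation}
the cup product being formed with $\omega_a$.

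Suppose that $q \nmid p$ and that $G_q$ acts trivially on $W[\pi^a]$
and $\mu_{p^a}$.  Let $\phi \in G_q$ lift Frobenius, and let $t$ be an
element of inertia with image $\zeta_\infty$ under the tame character.
For homomorphisms $\alpha,\beta \colon G_q \to W[\pi^a]$ with $\beta$
unramified, the formula for the tame symbol reads
\begin{equation}\label{E:tame}
\inv_q(\alpha \cup \beta) = \pm\omega_a(\alpha(t),\beta(\phi)).
\end{equation}
The signs in \eqref{E:CT} and \eqref{E:tame} depend only on
conventions.  We normalize $\langle\cdot,\cdot\rangle$ so that they are
equal.

\subsection{Modified Selmer groups}\label{S:modified}

Fix $c \in \Sel^+$ with $\pi^{m+C}c \notin Z^+$.  Let $\bar c \in
Y^+[\pi]$ be a nonzero multiple of the image of $\pi^{m+C}c$.  It lies
in $Y_{m+1}^+$, the radical of $\gamma_m^+$.  By Lemma~\ref{L:graded},
we can choose an alternating form $\beta^+$ on $Y_m^+$ with radical
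exactly $\FF\bar c$, and a nondegenerate alternating form $\beta^-$ on
$Y_m^-$.  Write
\begin{equation}\label{E:decompose}
(\gamma_m^+-\beta^+) \oplus (\gamma_m^--\beta^-)
= u\sum_{i=1}^r \ell_i \wedge \ell_i',
\end{equation}
where $r \geq 1$ and the $\ell_i,\ell_i'$ are linear forms on $Y_m^+
\oplus Y_m^-$ that kill $\bar c$.  Here $(\ell \wedge \ell')(x,y) =
\ell(x)\ell'(y)-\ell'(x)\ell(y)$.  The image of $\calO c$ meets $Y_m^+$
in $\FF\bar c$, and $E_\lambda/\calO$ is injective.  So we may extend
$\ell_i,\ell_i'$ to $\calO$-linear maps $Y^+ \oplus Y^- \to
E_\lambda/\calO$ that kill $c$.  Define
\[
f_i \colon \Sel^\pm \to W, \qquad f_i(x)=\ell_i(x)e+\ell_i'(x)e'.
\]
These maps kill $Z^\pm$ and $c$.  Since $\omega(e,e')=\pi^{j-1}$, one
has
\begin{equation}\label{E:wedge}
\omega_j(f_i(x),f_i(y)) = (\ell_i \wedge \ell_i')(\pi^{j-1}x,\pi^{j-1}y)
\qquad \text{for } x,y \in Y^\pm[\pi^j].
\end{equation}

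Choose $n_0$ with $\pi^{n_0}c=0$, put
\[
n=n_0+m+5C+\ord_\pi 2,
\]
and let $M \geq n+C$ be an integer.  We will eventually take $M$ large;
note that $r$ and $n$ do not depend on it.

Let $q$ be a prime that splits completely in $K(W[p^{2M}],
\mu_{p^{2M}})$.  A class $x \in H^1(F,W^\pm)[\pi^n]$ is represented by
a cocycle with values in $W[\pi^n]$.  Two such cocycles differ by the
coboundary of an element of $W[\pi^{n+C}]$, and this coboundary
vanishes on $G_q$.  Thus $x$ determines a homomorphism $G_q \to
W[\pi^n]$, depending linearly on $x$, which we again call $x$.  If $q
\notin S$, then $x$ satisfies the Selmer condition at $q$ if and only
if this homomorphism is unramified.

We apply Lemma~\ref{L:evaluation} to $N^\pm=\Sel^\pm[\pi^n]$, recalling
that $e,e' \in \pi^CT$.  With the Chebotarev theorem, it gives a set
$Q=\{q_1,\ldots,q_r\}$ of distinct primes outside $S$, split completely
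in $K(W[p^{2M}],\mu_{p^{2M}})$, with Frobenius lifts $\phi_i \in
G_{q_i}$ such that
\[
x(\phi_i)=f_i(x) \qquad \text{for all } x \in \Sel^\pm[\pi^n].
\]
Let $t_i \in G_{q_i}$ be an element of inertia as in \eqref{E:tame}.

\begin{defn}
Let $\Sigma^\pm \subset H^1(F,W^\pm)[\pi^n]$ be the module of classes
$x$ that satisfy the Selmer condition at all places outside $Q$, and
have $x(t_i)=\eps\, x(\phi_i)$ for $i=1,\ldots,r$.
\end{defn}

These modules are finite.  By construction, $Z^\pm \subseteq
\Sigma^\pm$ and $c \in \Sigma^+$.

\begin{prop}\label{P:cyclic}
The module $\pi^{m+2C}\Sigma^+$ is cyclic, and $\pi^{m+2C}\Sigma^-=0$.
\end{prop}

\begin{proof}
We treat both signs together.  Multiplication by $\pi^C$ maps
$\pi^{m+C}(\Sigma/Z)$ onto $\pi^{m+2C}\Sigma$.  So it suffices to show
that the $\pi$-torsion of $\pi^{m+C}(\Sigma/Z)$ lies in $Y_m$ and in
the radical of $\beta$.  Let $x \in \Sigma$ satisfy $\pi^{m+C+1}x \in
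Z$, and let $\bar x$ be the class of $\pi^{m+C}x$ modulo $Z$.

Put $x'=\pi^{j+C}x$.  Since $m+1=\kappa+j$ and $f_i$ kills $Z$, we have
\[
x'(t_i) = \eps\pi^{j+C}x(\phi_i) = u f_i(\pi^{m+C+1}x) = 0.
\]
Hence $x' \in \Sel$.  In $Y$ we have $\pi^\kappa x'=0$ and $\bar x =
\pi^{\kappa-1}x'$.

Let $y \in \Sel$ have image in $Y[\pi^j]$, so that $\pi^{j+C}y=0$.  We
compute $\langle x',y\rangle$ by \eqref{E:CT} with $a=j+C$.  For $v
\notin Q$ take $\xi_v=x_v$.  At $q_i$ take for $\xi_{q_i}$ the
unramified homomorphism sending $\phi_i$ to $x(\phi_i)$.  Then
\begin{align*}
\langle x',y\rangle
&= \sum_i \omega_{j+C}\big(\eps\,x(\phi_i),f_i(y)\big)
  &&\text{by \eqref{E:tame}} \\
&= \sum_i \omega_j\big(\pi^C\eps\,x(\phi_i),f_i(y)\big)
  &&\text{because $f_i(y) \in W[\pi^j]$} \\
&= u\sum_i \omega_j\big(f_i(\pi^{\kappa-j}x'),f_i(y)\big)
  &&\text{because $\pi^C\eps\,x=u\pi^{\kappa-j}x'$} \\
&= u\sum_i (\ell_i \wedge \ell_i')(\bar x,\pi^{j-1}y)
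  &&\text{by \eqref{E:wedge}.}
\end{align*}

In particular $x'$ is orthogonal to $Y[\pi^{j-1}]$.  By \eqref{E:perp}
we may write $x'=\pi^{j-1}x''$ in $Y$, and then $\bar x = \pi^{m-1}x''$
lies in $Y_m$.  Any $\bar y \in Y_m$ has the form $\pi^{j-1}y$ with $y
\in Y[\pi^j]$.  The computation above and \eqref{E:decompose} now give
\[
\gamma_m(\bar x,\bar y) = \langle x'',\bar y\rangle
= \langle x',y\rangle = (\gamma_m-\beta)(\bar x,\bar y).
\]
Thus $\beta(\bar x,\bar y)=0$ for all $\bar y \in Y_m$, as required.
\end{proof}

\subsection{Main result}

We emphasize that the exponent in the following theorem depends on the
datum only through its image $\calG$.

\begin{theorem}\label{T:cap}
For every $c \in \Sel^+$ there is a dihedral extension $L/F$ such that
$\pi^{m+2C}c$ has trivial image in $H^1(L,B)$.
\end{theorem}

\begin{proof}
If $\pi^{m+C}c \in Z^+$ then $\pi^{m+2C}c=0$, so we may assume that we
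are in the setting of \S\ref{S:modified}.  Let $\theta_{q_i} \colon
G_{q_i} \to \ZZ/p^M$ be the character with $\phi_i \mapsto 1$ and $t_i
\mapsto \eps$.  Let $\chi$, $L$ and $Q'$ be given by
Lemma~\ref{L:character}.  The group $G=\Gal(L/K)$ is cyclic, say with
generator $g$, of order between $p^{M-d}$ and $p^M$.  All primes of $K$
above $Q$ have the same inertia group $H \subseteq G$, and its index is
at most $p^{d+k}$.

\emph{Step 1.}  We find a point over $L$ that is invariant modulo
$\pi^n$.  Let $X \subseteq B(L) \otimes_{\calO_E} \calO$ be the
submodule of those $P$ whose norm $N_HP$ is torsion, and let $\bar X$
be its quotient by torsion.  The torsion submodule is $H^0(L,W)$, which
is killed by $\pi^C$.

Since $N_H$ kills $\bar X$, the endomorphism $g-1$ of $\bar X$ is
injective.  The rank of $A(K)$ is odd, so by
Proposition~\ref{P:dihedral parity}, for each $i$ with $d+k < i \leq
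M-d$, the summand of $\bar X[1/p]$ on which the eigenvalues of $g$ have
order $p^i$ is nonzero.  The determinant of $g-1$ on this summand lies
in $\pi\calO$.  Hence the length of $\bar X/(g-1)\bar X$ is at least
$M-2d-k$.

On the other hand, the number of generators of $\bar X/(g-1)\bar X$ is
at most $\dim (X/\pi)_G = \dim (X/\pi)^G$.  As $X$ is saturated, the
Kummer map embeds $X/\pi$ in the subgroup of $H^1(L,W[\pi])$ of classes
unramified outside $S$.  Let $h$ be the dimension of the subgroup of
$H^1(K,W[\pi])$ of classes unramified outside $S$.  Allowing
ramification at one more prime raises this dimension by at most $\dim
W[\pi]$, and $H^2(G,H^0(L,W[\pi]))$ also has dimension at most $\dim
W[\pi]$.  So inflation and restriction give
\[
\dim (X/\pi)^G \leq h+(2r+2r'+1)\dim W[\pi].
\]
This bound is independent of $M$.  We may therefore take $M$ so large
that some elementary divisor of $g-1$ on $\bar X$ is divisible by
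$\pi^n$.  Then there is $P_0 \in X$ whose image $\bar P_0$ satisfies
$\bar P_0 \notin \pi\bar X$ and $(g-1)\bar P_0 \in \pi^n\bar X$.  The
point $P=\pi^CP_0$ satisfies $N_HP=0$ and $(g-1)P \in \pi^nX$.

\emph{Step 2.}  We descend $P$ to a class over $K$, as one does for
Kolyvagin's derived points.  The Kummer class $\delta P \in
H^1(L,W[\pi^n])$ is $G$-invariant.  The obstruction to descending it
lies in $H^2(G,H^0(L,W[\pi^n]))$, so $\pi^C\delta P$ is the restriction
of some $x_0 \in H^1(K,W[\pi^n])$.  Put $x=\pi^Cx_0$.  Its image in
$H^1(L,W)$ is $P_0 \otimes \pi^{3C-n}$, which has exact order
$\pi^{n-3C}$.

The image of $x$ in $H^1(K,W)$ satisfies the Selmer condition outside
$Q$.  Above $S$ this is because $L/K$ is split.  Above $Q'$ it follows
from Lemma~\ref{L:character}(3).  At the remaining places $L/K$ and
$\delta P$ are unramified, and hence so is $x$.

Let $w$ be any place of $L$ above $q_i$.  The $\lambda$-adic completion
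of $B(L_w)$ is $H^0(L_w,W)$, on which the inertia group $H$ acts
trivially.  Since $N_HP=0$, the image of $P$ there lies in $W[p^M]$.
It is thus divisible by $\pi^n$ in $W[p^{2M}] \subseteq H^0(L_w,W)$,
and $\delta P$ is trivial at $w$.  It follows that the restrictions of
$x$ and of its conjugate $x^\tau$ to $G_{q_i}$ are homomorphisms that
vanish on the kernel of $\chi$.  This kernel contains
$t_i\phi_i^{-\eps}$.  Therefore $x(t_i)=\eps\,x(\phi_i)$, and likewise
for $x^\tau$.

\emph{Step 3.}  Let $x^\pm \in H^1(F,W^\pm)$ be the images of the
corestrictions of $x$, so that $x^\pm$ restricts to $x \pm x^\tau$ over
$K$.  Corestriction preserves the Selmer conditions, and the $q_i$
split in $K$.  So Step 2 shows that $x^\pm \in \Sigma^\pm$.  By
Proposition~\ref{P:cyclic} we have $\pi^{m+2C}x^-=0$, and therefore
$\pi^{m+2C}x^+$ restricts to $2\pi^{m+2C}x$ in $H^1(K,W)$.  By the
choice of $n$, it has order at least $\pi^{n_0}$.

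The cyclic module $\pi^{m+2C}\Sigma^+$ contains both this element and
$\pi^{m+2C}c$, and the latter has order at most $\pi^{n_0}$.  Hence
$\pi^{m+2C}c$ is a multiple of $x^+$.  But the restriction of $x^+$ to
$L$ is a multiple of the Kummer class of $P+\tau P$, and so it has
trivial image in $H^1(L,B)$.
\end{proof}

\numberwithin{theorem}{section}
\section{Solvable points}\label{S:points}
\setcounter{theorem}{0}

Theorem~\ref{T:cap} applies to classes that are sufficiently divisible
in the Tate--Shafarevich group.  In this section we arrange this
divisibility without changing the Galois image, and then draw the
consequences.

Let $A$ be a principally polarized abelian variety over a number field
$F_0$, and fix a place $v_0$ of $F_0$ and a prime $p$.  For finite
extensions $F'/F/F_0$ inside $F_0^\sol$, we call $F'/F$
\emph{admissible} if it is linearly disjoint from $F(A[p^\infty])$ and
the places above $v_0$ split completely in it.  A tower of admissible
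extensions is admissible.

By \cite[Lemma~4.1.2]{CHT}, finite Galois extensions of finitely many
completions of $F$ can be realized by a solvable Galois extension of
$F$ that is linearly disjoint from any given finite Galois extension.
A compact $p$-adic Lie group has only finitely many maximal open normal
subgroups, so the extension can even be taken linearly disjoint from
$F(A[p^\infty])$.  Thus admissible extensions exist with prescribed
completions at finitely many places not above $v_0$.  In particular,
they exist with degree divisible by any given integer.  Moreover, a
class in $H^1(F,A)$ that is trivial above $v_0$ becomes locally trivial
everywhere over an admissible extension.

The obstruction appearing in the next proof is the one in Cassels'
question on divisibility in Weil--Ch\^atelet groups; see \cite{CS}.

\begin{lemma}\label{L:divide}
Let $c \in H^1(F_0,A)[p^\infty]$ be trivial at $v_0$, and let $N$ be a
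power of $p$.  Then there are an admissible extension $F_1 \neq F_0$ of
$F_0$ and a class $c' \in \Sha(A/F_1)[p^\infty]$ with $Nc'=c$ over
$F_1$.
\end{lemma}

\begin{proof}
We identify $A[N]$ with its Cartier dual.  Let $F'/F$ be admissible of
degree divisible by $N$, and let $\alpha \in H^1(F',A[N])$ be trivial
at almost all places.  By the Chebotarev theorem, $\alpha$ is inflated
from $\Gal(F'(A[N])/F') = \Gal(F(A[N])/F)$.  It is therefore restricted
from $F$, and so \emph{its corestriction to $F$ is zero}.

We now make four admissible extensions, each time calling the new field
$F$.  After the first, $c$ lies in $\Sha(A/F)$.  The obstruction to
dividing $c$ by $N$ in $H^1(F,A)$ then lies in $\Sha^2(F,A[N])$.  Under
Poitou--Tate duality, restriction on $\Sha^2$ is dual to corestriction
on $\Sha^1$.  So after a second extension, of degree divisible by $N$,
we have $c=Nc'$ with $c' \in H^1(F,A)$.

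For $w \mid v_0$, the class $c'_w$ is killed by $N$, and hence is the
image of some $a_w \in H^1(F_w,A[N])$.  By Poitou--Tate duality, the
family $(a_w)_{w \mid v_0}$ comes from a global class if and only if it
is orthogonal to all global classes that are trivial away from $v_0$.
By the first paragraph, this holds after a third extension of degree
divisible by $N$.  Subtracting the image of the global class, we may
assume that $c'$ is trivial above $v_0$.  After a fourth extension,
which we take to be nontrivial, $c'$ is trivial everywhere locally.
\end{proof}

The following result contains Theorem~\ref{T:A}, since the hypothesis
there implies that an odd place exists.

\begin{theorem}\label{T:main}
Let $A/F_0$ be geometrically simple and principally polarized,
satisfying (Fin), with all of its endomorphisms defined over $F_0$.
Let $v_0$ be an odd place.  Then every torsor under $A$ with a point
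over the completion at $v_0$ has a point over $F_0^\sol$.
\end{theorem}

\begin{proof}
By Lemma~\ref{L:odd place}, the division algebra $E=\End(A) \otimes
\QQ$ acts on a $\QQ$-vector space of odd dimension.  So $E$ has odd
dimension, and by Albert's classification it is a totally real field.
Choose $B$ with $\End(B)=\calO_E$, a polarization of $B$, and isogenies
$\varphi \colon A \to B$ and $\psi \colon B \to A$ whose composite is
an integer $a$.  We are now in the setting of \S\ref{S:cap}.

We may assume that the class $c$ of the torsor has $p$-power order.
For each $\lambda \mid p$, the group $\rho(G_{F_0}) \times \{\pm1\}$
has only finitely many open subgroups of index at most $4$.  Let $\mu$
bound the integers $m+2C$ of Notation~\ref{N:constants}, for all
$\lambda \mid p$ and all images $\calG$ of index at most $4$.  By
Lemma~\ref{L:divide}, we can write $c=ap^\mu c'$ over an admissible
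extension $F_1 \neq F_0$, with $c' \in \Sha(A/F_1)[p^\infty]$.

The field $F_1$ has at least two odd places.  Lemma~\ref{L:odd place}
gives a quadratic extension $F/F_1$ with $\rank A(F)$ odd, such that
$F$ still has an odd place.  A second application gives a quadratic
extension $K/F$ with $\rank A(K)$ odd.  Then $(F,K)$ is a datum.  Since
$\rho(G_{F_1})=\rho(G_{F_0})$, its image has index at most $4$.

For each $\lambda \mid p$, lift the $\lambda$-primary component of
$\varphi(c') \in \Sha(B/F)$ to the Selmer group, and apply
Theorem~\ref{T:cap}.  We find that $p^\mu\varphi(c')$ vanishes over a
compositum of dihedral extensions of $F$.  So does
$c=\psi(p^\mu\varphi(c'))$.
\end{proof}

Recall that $F^\sol$ contains all roots of unity, and so has
cohomological dimension at most one.  In particular its Brauer group
vanishes, and $H^1(F^\sol,A)$ is divisible.

\begin{theorem}\label{T:WC}
Under the hypotheses of Theorem~\ref{T:B}, one has $H^1(F^\sol,A)=0$.
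\end{theorem}

\begin{proof}
Put $E=\End(A_{\overline F}) \otimes \QQ$.  In case (a), $E$ acts on
the rational character group of the torus, so it has odd dimension and
is a totally real field.  In case (b), $[E:\QQ]$ divides $\dim A$.  In
both cases $\Aut(E)$ has odd order.  The endomorphisms are thus defined
over a Galois extension of odd degree, which is solvable by the
Feit--Thompson theorem, and in which real places stay real.  We may
therefore assume that they are defined over $F$.  Let $c \in H^1(L,A)$,
with $L/F$ a solvable Galois extension.

In case (a), we enlarge $L$ within $F^\sol$ so that $c$ is locally
trivial everywhere, and $A$ has split semistable reduction of odd toric
rank at some place.  By Lemma~\ref{L:toric}, there is a tower of
quadratic extensions $L''/L'/L$ with $\rank A(L'')$ odd.
Theorem~\ref{T:main} over $L'$ shows that $c$ vanishes over $F^\sol$.

In case (b), we may assume $\sqrt{-1} \in L$.  Let $L^+$ be the fixed
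field of a complex conjugation above a real place of $F$, so that $L^+$
has a real place $v_0$.  Put $A^+=A$, and let $A^-$ be its twist by
$L/L^+$.  Then $2c$ is the sum of the restrictions of the two
corestrictions $c^\pm \in H^1(L^+,A^\pm)$.  The classes $2c^\pm$ are
trivial at $v_0$, and $v_0$ is odd for both $A^\pm$ by
Theorem~\ref{T:morgan}(3).  By Theorem~\ref{T:main}, $4c$ vanishes over
$F^\sol$.  So the divisible group $H^1(F^\sol,A)$ is killed by $4$, and
is zero.
\end{proof}

\begin{theorem}\label{T:curves}
Let $X$ be a smooth projective geometrically connected curve over a
number field $F$.  Suppose that its Jacobian is geometrically simple
and has odd potential toric rank at some place.  If the Jacobian
satisfies (Fin), then $X$ has a divisor of degree one over $F^\sol$.

The first two conditions hold for a set of density one of the plane
curves of any given degree $d \geq 3$ over $\QQ$.
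\end{theorem}

\begin{proof}
By Theorem~\ref{T:WC}, the torsor $\Pic^1_X$ has a point over $F^\sol$.
This divisor class contains a divisor over $F^\sol$, because the Brauer
group vanishes.

The geometric $2$-adic monodromy group of the family of smooth plane
curves of degree $d$ is open in the symplectic group
\cite[4.4.1]{De}.  Outside a thin set of forms, specialization
preserves the arithmetic monodromy group \cite[\S10.6]{Se}, and the
Jacobian then has geometric endomorphism ring $\ZZ$.  Thin sets have
density zero \cite[\S13]{Se}.

The forms defining an irreducible curve whose only singularity is one
node make up a dense open subset of the discriminant hypersurface,
which is geometrically irreducible.  By the Lang--Weil estimate, their
proportion modulo a prime $\ell$ is asymptotic to $1/\ell$.  A smooth
curve with such a reduction has a Jacobian of toric rank one at $\ell$.
Since $\sum 1/\ell$ diverges, the Chinese remainder theorem shows that
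the forms with no such prime have density zero.
\end{proof}

\end{document}
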